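\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ov}{\overline}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[The $L^2$ critical Boltzmann equation near a Maxwellian]
{On the $L^2$ critical Boltzmann equation near a moving Maxwellian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Chen, Denlinger and Pavlovi\'c on the
two-dimensional Boltzmann equation with constant collision kernel. The theorem
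states that small $L^2$ perturbations of an arbitrarily large moving Maxwellian,
subject to moment constraints, generate global scattering solutions, and that
these are unique and Schwartz when the data is Schwartz. We construct the
solution by a contraction in $L^{4/3}$, using a single non-endpoint Strichartz
estimate. Neither the entropy nor the compactness theory of renormalized
solutions is needed. The argument also gives uniqueness for rough data.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the Boltzmann equation
\begin{equation}
\label{eq:BE}
\left(\partial_t+v\cdot\nabla_x\right)f=Q^+(f,f)-Q^-(f,f)
\end{equation}
for a density $f(t,x,v)\geq0$, where $t\geq0$ and $x,v\in\R^2$. We take the
collision kernel to be constant, so that the \emph{gain} and \emph{loss} terms are
\[
Q^+(g,h)=\frac1{2\pi}\int_{\R^2\times\mathbb{S}^1}g(v')h(v_*')\,dv_*\,d\sigma,
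\qquad
Q^-(g,h)=g\rho_h,\qquad \rho_h=\int_{\R^2}h\,dv,
\]
with
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
The space $L^2(\R^2\times\R^2)$ is scaling-critical for (\ref{eq:BE}). For any
$a,b,c>0$, an explicit solution is given by the \emph{moving Maxwellian}
\[
m(t,x,v)=a\exp\left(-b|v|^2-c|x-vt|^2\right).
\]

Toscani \cite{To88} used the iteration of Kaniel and Shinbrot \cite{KS78} to
construct global solutions near moving Maxwellians of any size, for
perturbations which are small in a weighted $L^\infty$ norm; see also
\cite{Go97,AG09,BGGL16}. Ars\'enio \cite{Ar11} applied the Strichartz estimates
of Castella and Perthame \cite{CP96} to Boltzmann's equation, and He and Jiang
\cite{HJ17} used such estimates to solve (\ref{eq:BE}) without its loss term for
small data in $L^2$. Chen, Denlinger and Pavlovi\'c \cite{CDP21} treated the full
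equation for small $L^2$ data with some additional regularity and decay. In
\cite{CDP22} they went on to prove global existence and scattering for small
$L^2$ perturbations of any moving Maxwellian, with uniqueness and persistence of
regularity for Schwartz data. Our purpose is to give a short proof of that theorem.

\subsection{A second Lebesgue exponent.}

The obstacle is the loss term, which lacks the bilinear $L^2$ estimate of the
gain term. In \cite{CDP22}, which contains the only proof known to us, this is
overcome by compactness. A special class of renormalized solutions, the
($*$)-solutions, is constructed from the theory of DiPerna and Lions
\cite{DPL89,Li94}. The class is shown to be closed under limits, and stability
follows by contradiction.

We estimate the loss term directly, in $L^{4/3}$. When they are applied to
freely transported functions and integrated in time along characteristics, the
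collision terms have the mapping properties
\[
Q^+:L^2\times L^2\to L^2,\qquad
Q^\pm:L^2\times L^{4/3}\to L^{4/3},\qquad
Q^-:L^4\times L^{4/3}\to L^2 .
\]
The first bounds a solution, since the loss term has a favorable sign. The second
bounds the difference of two solutions. The third is used only with the Maxwellian
as its first argument. The additional exponent costs nothing, because a
perturbation which is small in $L^2$ and has bounded mass is small in $L^{4/3}$.

The same estimates propagate regularity. By Galilean invariance they remain
valid when each function is replaced by its supremum over small balls in phase
space. After this replacement the $L^{4/3}$ norm dominates the $L^2$ and
$L^\infty$ norms, and an induction on finite differences closes.

\subsection{Summary of results.}

We prove both parts of the main theorem of \cite{CDP22}. No result of
\cite{CDP21,CDP22} is used, and the deepest tool is the one-dimensional
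Hardy-Littlewood-Sobolev inequality. The proof yields somewhat more than the
theorem states. Of the moment conditions, only the one on the mass is needed.
Uniqueness does not require smooth data. The distance from the Maxwellian is
bounded for all time by a multiple of its initial value in $L^2\cap L^{4/3}$.
For Schwartz data, the scattering takes place in the Schwartz class.

\subsection{Comparison of methods.}

The closest antecedent is the work of He and Jiang \cite{HJ22} on soft potentials
in three dimensions. They control the loss term by assuming that the data, small
in the critical space $L^3$, also belongs to $L^{15/8}$; see also \cite{HJKL24}.
The idea of a second, lower exponent is theirs. The loss estimate of \cite{HJ22}
requires a kernel of negative homogeneity, and we replace it by the $L^2_{t,x}$
bound on $\rho$.

Our other ingredients also have a history. Taking the supremum in time along
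characteristics goes back to \cite{KS78,IS84}. Lemma \ref{lem:young} is a special
case of the convolution inequalities of \cite{ACG10}. Contraction in a weaker
metric is a device of Kato \cite{Ka87}, and the subdivision of time is standard
for dispersive equations \cite{Ta06}. The norms in Section \ref{sec:reg} are
Wiener amalgam norms. Discarding the loss term to obtain pointwise bounds, as a
first step toward regularity, is an idea from \cite{CDP22}.

\section{Organization of this paper}

Sections \ref{sec:notation} and \ref{sec:main} fix the notation and state the
theorem. Section \ref{sec:disp} proves the three bilinear estimates, and Section
\ref{sec:linear} sets up the iteration. Uniqueness is treated in Section
\ref{sec:unique}, and Part One is proved in Section \ref{sec:partOne}. Section
\ref{sec:reg} propagates Schwartz regularity, and Part Two follows in Section
\ref{sec:partTwo}.

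\section{Notation}
\label{sec:notation}

We write $z=(x,v)\in\R^4$. The norm of $L^p=L^p(\R^4)$ is $\|\cdot\|_p$, and
\[
Y=L^2\cap L^{4/3},\qquad \|g\|_Y=\|g\|_2+\|g\|_{4/3}.
\]
The Schwartz class on $\R^4$ is $\Sch$, and $f\in C^1(I,\Sch)$ means that $f$ and
$\partial_tf$ are continuous from $I$ into $\Sch$. Inequalities between functions
are understood almost everywhere. Free transport and translation by $y\in\R^4$ are
\[
\T(t)g(x,v)=g(x-vt,v),\qquad \tau_yg(z)=g(z+y).
\]

Our unknown will be $F(t)=\T(-t)f(t)$. Define
\[
Q_t^\pm(g,h)=\T(-t)\,Q^\pm\big(\T(t)g,\T(t)h\big),\qquad
R_t(h)(x,v)=\rho_{\T(t)h}(x+vt),
\]
so that $Q^-_t(g,h)=R_t(h)\,g$. Then (\ref{eq:BE}) becomes
\begin{equation}
\label{eq:F}
\partial_tF=Q_t^+(F,F)-Q_t^-(F,F).
\end{equation}

Throughout, $J=[t_0,t_1]$ is a closed subinterval of the compact interval
$[0,\infty]$; thus $t_1=\infty$ is allowed. The \emph{envelope} of a function $F$
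on $J\times\R^4$ is
\[
\ov F(z)=\sup_{t\in J}|F(t,z)| .
\]
Let $\C^p(J)=L^p(\R^4,C(J))$ be the Banach space of measurable $F$ which are
continuous in $t\in J$ for almost every $z$ and have $\|\ov F\|_p<\infty$. By
dominated convergence,
\begin{equation}
\label{eq:cont}
\C^p(J)\subset C(J,L^p)\qquad(1\leq p<\infty).
\end{equation}
For $g,h\geq0$ on $\R^4$ we put
\[
B^\pm(g,h)=\int_JQ_t^\pm(g,h)\,dt .
\]
The dependence of $\ov F$ and $B^\pm$ on $J$ is suppressed. The operators $B^\pm$
are bilinear and increasing in each argument, and we will constantly use
\[
\int_J\big|Q_t^\pm(F(t),G(t))\big|\,dt\leq B^\pm(\ov F,\ov G).
\]

\section{Main result}
\label{sec:main}

\subsection{Preliminary remarks.}

The theorem involves two notions of solution, and the proof uses a third.

\begin{definition}
A \emph{global distributional solution} of (\ref{eq:BE}) is a function $f\geq0$
such that $f$ and $Q^\pm(f,f)$ are locally integrable on $[0,\infty)\times\R^4$
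and (\ref{eq:BE}) holds in the sense of distributions.
\end{definition}

\begin{definition}
A measurable $F\geq0$ is a \emph{mild solution} on $J$ if, for almost every $z$,
both functions $t\mapsto Q_t^\pm(F,F)(z)$ are integrable on $J$, and $F(\cdot,z)$
is absolutely continuous on $J$ and satisfies (\ref{eq:F}).
\end{definition}

Uniqueness in \cite{CDP22} is relative to the class of ($*$)-solutions; see
Sections 13 and 19 of that paper. A ($*$)-solution $\tilde f\geq0$ comes with a
time $T^*(\tilde f)\in(0,\infty]$. The following are among its defining
properties, and we will use no others.
\begin{enumerate}
\item[(S1)] $\tilde f\in C([0,\infty),L^1)$, the functions
$(1+\tilde f)^{-1}Q^\pm(\tilde f,\tilde f)$ are locally integrable on
$[0,\infty)\times\R^4$, and in the sense of distributions
\[
(\partial_t+v\cdot\nabla_x)\log(1+\tilde f)
=(1+\tilde f)^{-1}\big(Q^+(\tilde f,\tilde f)-Q^-(\tilde f,\tilde f)\big).
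\]
\item[(S2)] $Q^+(\tilde f,\tilde f)\in L^1([0,T],L^2)$ for every $T<T^*(\tilde f)$.
\item[(S3)] If $T^*(\tilde f)<\infty$, then
$\tilde f\notin C([0,T^*(\tilde f)],L^2)$.
\end{enumerate}

\subsection{Results.}

Fix $a,b,c>0$ and let $m_0(x,v)=a\exp(-b|v|^2-c|x|^2)$.

\begin{theorem*}
\emph{(Main Theorem, Part One \cite{CDP22})}
There is $\varepsilon=\varepsilon(a,b,c)>0$ with the following property. Suppose
that $f_0\geq0$ is locally integrable and
\begin{equation}
\label{eq:hyp}
\|f_0-m_0\|_2<\varepsilon,\qquad
\sum_{\varphi\in\{1,\,v_1,\,v_2,\,|v|^2,\,|x|^2,\,x\cdot v\}}
\left|\int_{\R^4}\varphi\,(f_0-m_0)\,dz\right|<\varepsilon .
\end{equation}
Then (\ref{eq:BE}) has a global distributional solution
$f\in C([0,\infty),L^2)$ with $f(0)=f_0$, and there is $0\leq f_{+\infty}\in L^2$
such that
\[
\lim_{t\to\infty}\|f(t)-\T(t)f_{+\infty}\|_2=0 .
\]
\end{theorem*}

\begin{theorem*}
\emph{(Main Theorem, Part Two \cite{CDP22})}
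If moreover $f_0\in\Sch$, then $f\in C^1([0,\infty),\Sch)$. The solution is
unique, in the sense that every ($*$)-solution $\tilde f$ with initial data $f_0$
has $T^*(\tilde f)=\infty$ and coincides with $f$.
\end{theorem*}

\section{Dispersive estimates}
\label{sec:disp}

\subsection{The Strichartz estimate.}

The following case of the estimates of \cite{CP96} is the only one we need. We
recall its proof.

\begin{lemma}
\label{lem:strich}
For $p\in\{4/3,\,2,\,4\}$ and $g\in L^p$,
\[
\|\T(t)g\|_{L^{3p/2}_{t,x}L^{3p/4}_v(\R\times\R^2\times\R^2)}\leq C\|g\|_p .
\]
\end{lemma}

\begin{proof}
Replacing $g$ by $|g|^{p/2}$, we may assume that $p=2$. In the identity
\[
\int|g(x-vt,v)|^{3/2}\,dv
=t^{-2}\int\Big|g\Big(\xi,\frac{x-\xi}t\Big)\Big|^{3/2}d\xi
\]
take the $L^2_x$ norm and apply Minkowski's inequality. This gives
\[
\|\T(t)g\|_{L^3_xL^{3/2}_v}\leq|t|^{-2/3}\|g\|_{L^{3/2}_xL^3_v}.
\]
Let $\Psi(t,x,v)\geq0$ and $\psi(t)=\|\Psi(t)\|_{L^{3/2}_xL^3_v}$. By the last
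bound and the Hardy-Littlewood-Sobolev inequality,
\begin{align*}
\Big\|\int\T(-t)\Psi(t)\,dt\Big\|_2^2
&=\iint\big\langle\T(s-t)\Psi(t),\Psi(s)\big\rangle\,ds\,dt\\
&\leq\iint\frac{\psi(s)\psi(t)}{|s-t|^{2/3}}\,ds\,dt
\leq C\|\psi\|_{L^{3/2}(\R)}^2 .
\end{align*}
This is the dual form of the claim.
\end{proof}

For these three values of $p$ we define
\[
[g]_{p,J}=\kappa\,\|\T(t)g\|_{L^{3p/2}_{t,x}L^{3p/4}_v(J\times\R^2\times\R^2)},
\]
where the absolute constant $\kappa>0$ is chosen so that
\begin{equation}
\label{eq:strich}
[g]_{p,J}\leq\|g\|_p .
\end{equation}
The spaces corresponding to $p=4/3,\,2,\,4$ are $L^2_{t,x}L^1_v$,
$L^3_{t,x}L^{3/2}_v$ and $L^6_{t,x}L^3_v$. If $g\in L^p$, then
$[g]_{p,J}^{3p/2}$ is the integral over $J$ of a fixed integrable function of $t$.
Hence $[0,\infty]$ can be divided into finitely many intervals on each of which
$[g]_{p,J}$ is as small as we wish.

\subsection{Young's inequality.}

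\begin{lemma}
\label{lem:young}
Let $g,h,\phi\geq0$ be functions of $v$, and let $(q,\ell)$ be $(3/2,3/2)$ or
$(1,3)$. Then
\[
\int Q^+(g,h)\,\phi\,dv\leq C\|g\|_{L^{3/2}_v}\|h\|_{L^q_v}\|\phi\|_{L^\ell_v}.
\]
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\mathbb{C}$ and write
$\sigma=e^{i\theta}(v-v_*)/|v-v_*|$. Then
\[
v'=\alpha v+\beta v_*,\qquad v_*'=\beta v+\alpha v_*,\qquad
\alpha=\frac{1+e^{i\theta}}2,\qquad\beta=\frac{1-e^{i\theta}}2 .
\]
For fixed $\theta$, the linear maps which send $(v,v_*)$ to $(v',v_*')$,
$(v,v')$ and $(v,v_*')$ have Jacobians $1$, $|\beta|^2$ and $|\alpha|^2$. We may
assume that $G=g^{3/2}$, $H=h^q$ and $\Psi=\phi^\ell$ each have integral one.
Since $1/q+1/\ell=4/3$,
\[
g(v')h(v_*')\phi(v)=\big(G(v')H(v_*')\big)^{1-1/\ell}
\big(G(v')\Psi(v)\big)^{1-1/q}\big(H(v_*')\Psi(v)\big)^{1/3},
\]
and the three exponents add up to one. H\"older's inequality gives
\[
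\iint g(v')h(v_*')\phi(v)\,dv\,dv_*\leq|\beta|^{-2(1-1/q)}|\alpha|^{-2/3}
\leq\left|\tfrac12\sin\theta\right|^{-2/3},
\]
which is integrable in $\theta$.
\end{proof}

\subsection{The three bilinear estimates.}

\begin{proposition}
\label{prop:basic}
There is an absolute constant $C_0$ such that, for every $J$ and all $g,h\geq0$,
\begin{align}
\|B^+(g,h)\|_2&\leq C_0\,[g]_{2,J}\,[h]_{2,J},\label{eq:B1}\\
\|B^\pm(g,h)\|_{4/3}&\leq C_0\,[g]_{2,J}\,\|h\|_{4/3},\label{eq:B2}\\
\|B^-(g,h)\|_2&\leq C_0\,[g]_{4,J}\,\|h\|_{4/3}.\label{eq:B3}
\end{align}
\end{proposition}

\begin{proof}
For $\phi\geq0$ on $\R^4$ we have
\[
\int B^\pm(g,h)\,\phi\,dz
=\int_J\iint Q^\pm\big(\T(t)g,\T(t)h\big)\,\T(t)\phi\;dv\,dx\,dt .
\]
Estimate the $v$ integral by Lemma \ref{lem:young} for $Q^+$ and by H\"older's
inequality for $Q^-$. Then apply H\"older's inequality in $(t,x)$, using
$\frac13+\frac13+\frac13=\frac13+\frac12+\frac16=1$. The result is
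\begin{align*}
\textstyle\int B^+(g,h)\,\phi\,dz&\leq C\,[g]_{2,J}\,[h]_{2,J}\,[\phi]_{2,J},\\
\textstyle\int B^\pm(g,h)\,\phi\,dz&\leq C\,[g]_{2,J}\,[h]_{4/3,J}\,[\phi]_{4,J},\\
\textstyle\int B^-(g,h)\,\phi\,dz&\leq C\,[g]_{4,J}\,[h]_{4/3,J}\,[\phi]_{2,J}.
\end{align*}
We conclude by (\ref{eq:strich}) and duality.
\end{proof}

For the rest of the paper we fix
\[
\eta=\frac1{18C_0}.
\]

\subsection{Symmetries.}

\begin{lemma}
\label{lem:sym}
The following hold for every $t$.
\begin{enumerate}
\item $Q_t^+(g,h)=Q_t^+(h,g)$.
\item $\tau_yQ_t^\pm(g,h)=Q_t^\pm(\tau_yg,\tau_yh)$ and
$[\tau_yg]_{p,J}=[g]_{p,J}$ for $y\in\R^4$.
\item $Q_t^+(m_0,m_0)=Q_t^-(m_0,m_0)$.
\item If $w(z)=(1+\lambda|z|^2)^k$ with $\lambda,k\geq0$, then
$wQ_t^+(g,h)\leq Q_t^+(wg,wh)$ for $g,h\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), replace $\sigma$ by $-\sigma$. For (2), note that $Q^\pm$ commute with
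translations in $x$ and $v$, and that
$\T(t)\tau_{(y_1,y_2)}=\tau_{(y_1+ty_2,\,y_2)}\T(t)$. For (3) and (4), fix
$(t,x)$. By conservation of momentum and energy, the functions $\psi(v)=|v|^2$
and $\psi(v)=|x-vt|^2$ satisfy
\[
\psi(v')+\psi(v_*')=\psi(v)+\psi(v_*).
\]
Hence $m=\T(t)m_0$ satisfies $m(v')m(v_*')=m(v)m(v_*)$, and $\tilde w=\T(t)w$
satisfies $\tilde w(v)\leq\tilde w(v')\tilde w(v_*')$.
\end{proof}

\section{The linear problem}
\label{sec:linear}

Consider a scalar equation $W'+AW=S$ on $J$, where $A,S\in L^1(J)$ and $A\geq0$.
The integrating factor shows that
\begin{equation}
\label{eq:ode}
\sup_J|W|\leq|W(t_0)|+\int_J|S|\,dt,
\end{equation}
and that $W\geq0$ if $W(t_0)\geq0$ and $S\geq0$.

Let $0\leq g\in Y$ and $0\leq F\in\C^2(J)\cap\C^{4/3}(J)$. We define
$G=\Phi_g(F)$ by solving, for almost every $z$,
\begin{equation}
\label{eq:lin}
\partial_tG+R_t(F)\,G=Q_t^+(F,F),\qquad G(t_0)=g .
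\end{equation}
Both coefficients are integrable on $J$ for almost every $z$. Indeed, by
(\ref{eq:B2}) the functions $B^+(\ov F,\ov F)$ and
$B^-(m_0,\ov F)=m_0\int_JR_t(\ov F)\,dt$ are finite almost everywhere, and
$m_0>0$. By (\ref{eq:ode}),
\begin{equation}
\label{eq:upper}
G\geq0,\qquad \ov G\leq g+B^+(\ov F,\ov F).
\end{equation}
Thus $G\in\C^2(J)\cap\C^{4/3}(J)$ by (\ref{eq:B1}) and (\ref{eq:B2}). The fixed
points of $\Phi_g$ are exactly the mild solutions in this space with $F(t_0)=g$.

\begin{lemma}
\label{lem:diff}
If $G_i=\Phi_{g_i}(F_i)$ for $i=1,2$, then
\begin{equation}
\label{eq:diff}
\ov{G_1-G_2}\leq|g_1-g_2|+B^+\big(\ov{F_1}+\ov{F_2},\,\ov{F_1-F_2}\big)
+B^-\big(\ov{G_2},\,\ov{F_1-F_2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Subtracting the two equations and using the symmetry of $Q_t^+$, we find
\[
\big(\partial_t+R_t(F_1)\big)(G_1-G_2)
=Q_t^+(F_1+F_2,\,F_1-F_2)-Q_t^-(G_2,\,F_1-F_2).
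\]
Now apply (\ref{eq:ode}).
\end{proof}

\section{Uniqueness}
\label{sec:unique}

\begin{proposition}
\label{prop:unique}
If $F_1,F_2\in\C^2(J)$ are mild solutions and $F_1(t_0)=F_2(t_0)=g\in Y$, then
$F_1=F_2\in\C^{4/3}(J)$.
\end{proposition}

\begin{proof}
By dividing $J$ into finitely many intervals and treating them in succession, we
may assume that $[\ov{F_i}]_{2,J}\leq\eta$ for $i=1,2$. By (\ref{eq:B1}) and
(\ref{eq:B2}), the positive linear operator $K=B^+(\ov{F_i},\cdot)$ has norm at
most $C_0\eta<1$ on both $L^2$ and $L^{4/3}$. Discarding the loss term in
(\ref{eq:F}) gives $\ov{F_i}\leq g+K\ov{F_i}$. We iterate this inequality. Since
$K^n\ov{F_i}\to0$ in $L^2$, it follows that
\[
\ov{F_i}\leq\sum_{n\geq0}K^ng\in L^{4/3}.
\]
Therefore $F_i=\Phi_g(F_i)$, and (\ref{eq:diff}) and (\ref{eq:B2}) give
\[
\|\ov{F_1-F_2}\|_{4/3}\leq3C_0\eta\,\|\ov{F_1-F_2}\|_{4/3}<\infty .
\]
As $3C_0\eta<1$, we have $F_1=F_2$.
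\end{proof}

The next lemma places ($*$)-solutions in this uniqueness class. Its first half is
the familiar fact that renormalized solutions are mild \cite{DPL89}.

\begin{lemma}
\label{lem:star}
Let $\tilde f$ be a ($*$)-solution with initial data $f_0\in L^2$, and let
$T<T^*(\tilde f)$. Then $\tilde F(t)=\T(-t)\tilde f(t)$ is a mild solution on
$[0,T]$ and belongs to $\C^2([0,T])$.
\end{lemma}

\begin{proof}
By (S1), we have in the sense of distributions
\[
\partial_t\log(1+\tilde F)
=(1+\tilde F)^{-1}\big(Q_t^+(\tilde F,\tilde F)-Q_t^-(\tilde F,\tilde F)\big),
\]
and both terms on the right are locally integrable. So $\tilde F$ has a
representative for which $\log(1+\tilde F(\cdot,z))$ is absolutely continuous on
$[0,T]$ for almost every $z$. Since $\tilde F\in C([0,T],L^1)$, this
representative has the same time slices. For such $z$ the function
$\tilde F(\cdot,z)$ is bounded and absolutely continuous, and multiplying by
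$1+\tilde F$ shows that $\tilde F$ is a mild solution. Its envelope is at most
$f_0+\int_0^TQ_t^+(\tilde F,\tilde F)\,dt$, which is in $L^2$ by (S2) and
Minkowski's inequality.
\end{proof}

\begin{remark}
In particular, any two ($*$)-solutions with the same data in $L^1\cap L^2$ agree
up to the smaller of their times $T^*$. This question was left open in
\cite{CDP22}.
\end{remark}

\section{Proof of the main theorem: Part I}
\label{sec:partOne}

We first solve the equation on an interval where the Maxwellian is small.

\begin{proposition}
\label{prop:step}
Suppose that
\begin{equation}
\label{eq:short}
[m_0]_{2,J}+[m_0]_{4,J}\leq\eta ,
\end{equation}
and let $g\geq0$ satisfy $\delta:=\|g-m_0\|_Y\leq\eta/2$. Then the iterates
$F_0(t)=g$, $F_{n+1}=\Phi_g(F_n)$ converge in $\C^{4/3}(J)$ to a mild solution
$F$ with
\[
F(t_0)=g,\qquad\|\ov{F-m_0}\|_Y\leq2\delta .
\]
\end{proposition}

\begin{proof}
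Let $\mathcal{B}$ be the set of non-negative $F\in\C^2(J)\cap\C^{4/3}(J)$ with
$\|\ov{F-m_0}\|_Y\leq2\delta$. It contains $F_0$, and by Fatou's lemma it is
closed in $\C^{4/3}(J)$. Every $F\in\mathcal{B}$ satisfies
\[
[\ov F]_{2,J}\leq[m_0]_{2,J}+2\delta\leq2\eta .
\]

Let $F\in\mathcal{B}$ and $W=\ov{F-m_0}$. We have $\Phi_{m_0}(m_0)=m_0$ by Lemma
\ref{lem:sym}(3), so (\ref{eq:diff}) gives
\[
\ov{\Phi_g(F)-m_0}\leq|g-m_0|+B^+(\ov F+m_0,W)+B^-(m_0,W).
\]
By Proposition \ref{prop:basic} and (\ref{eq:short}), the $Y$ norm of the
right-hand side is at most
\[
\delta+3C_0\eta\|W\|_Y+C_0\eta\|W\|_Y\leq\delta+8C_0\eta\delta\leq2\delta .
\]
Hence $\Phi_g$ maps $\mathcal{B}$ into itself. For $F,F'\in\mathcal{B}$,
(\ref{eq:diff}) and (\ref{eq:B2}) then give
\[
\|\ov{\Phi_g(F)-\Phi_g(F')}\|_{4/3}\leq C_0(4\eta+2\eta)\|\ov{F-F'}\|_{4/3}
=\tfrac13\|\ov{F-F'}\|_{4/3}.
\]
The contraction principle completes the proof.
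\end{proof}

We now prove Part One. Since $m_0\in L^2\cap L^4$, we can divide $[0,\infty]$
into consecutive intervals $J_1,\dots,J_M$ satisfying (\ref{eq:short}), where $M$
depends only on $a,b,c$. Since $f_0\geq0$, the term $\varphi=1$ in (\ref{eq:hyp})
gives $\|f_0\|_1\leq\|m_0\|_1+\varepsilon$. Therefore
\[
\|f_0-m_0\|_{4/3}\leq\|f_0-m_0\|_1^{1/2}\,\|f_0-m_0\|_2^{1/2}
\leq\big(2\|m_0\|_1+\varepsilon\big)^{1/2}\varepsilon^{1/2}.
\]
Choose $\varepsilon$ so small that $\|f_0-m_0\|_Y\leq2^{-M}\eta$.

Apply Proposition \ref{prop:step} on $J_1,\dots,J_M$ in turn. This is possible
because the distance to $m_0$ at most doubles on each interval. We obtain a mild
solution $F\in\C^2([0,\infty])\cap\C^{4/3}([0,\infty])$ with $F(0)=f_0$ and
\[
\sup_{t\geq0}\|F(t)-m_0\|_Y\leq2^M\|f_0-m_0\|_Y .
\]

Set $f(t)=\T(t)F(t)$ and $f_{+\infty}=F(\infty)\geq0$. By (\ref{eq:cont}) we have
$F\in C([0,\infty],L^2)$. As $\T$ is a strongly continuous group of isometries of
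$L^2$, it follows that $f\in C([0,\infty),L^2)$ and
\[
\|f(t)-\T(t)f_{+\infty}\|_2=\|F(t)-F(\infty)\|_2\to0\qquad(t\to\infty).
\]
Finally, $\int_0^\infty Q_t^\pm(F,F)\,dt\in L^{4/3}$ by (\ref{eq:B2}). So
$Q_t^\pm(F,F)$ are locally integrable on $[0,\infty)\times\R^4$, and (\ref{eq:F})
holds in the sense of distributions. The measure-preserving change of variables
$(t,x,v)\mapsto(t,x+vt,v)$ shows that $f$ is a global distributional solution of
(\ref{eq:BE}). \qed

\section{Higher regularity}
\label{sec:reg}

\subsection{Local suprema.}

For $r>0$ and a locally integrable function $u$ on $\R^4$, let
\[
Nu(z)=\esssup_{|y|<r}|u(z+y)| .
\]
The function $Nu$ is lower semi-continuous, hence measurable. The operator $N$ is
subadditive, is increasing on non-negative functions, and commutes with
translations.

\begin{lemma}
\label{lem:N}
For locally integrable $u$ and $g,h\geq0$,
\begin{gather}
NB^\pm(g,h)\leq B^\pm(Ng,Nh),\label{eq:N1}\\
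\|u\|_\infty\leq C_r\|Nu\|_2,\qquad
\|Nu\|_2\leq C_r\|Nu\|_{4/3}.\label{eq:N2}
\end{gather}
\end{lemma}

\begin{proof}
If $z'$ is a Lebesgue point of $u$, then $|u(z')|\leq Nu(z)$ for every $z$ with
$|z-z'|<r$. Integrating over these $z$ gives $\|u\|_\infty\leq C_r\|Nu\|_p$ for
$p=2$ and $p=4/3$. Since $\|Nu\|_\infty\leq\|u\|_\infty$, the second inequality in
(\ref{eq:N2}) follows by interpolating between $L^{4/3}$ and $L^\infty$.

The same observation shows that, for each fixed $|y|<r$, we have $\tau_yg\leq Ng$
and $\tau_yh\leq Nh$ almost everywhere. By Lemma \ref{lem:sym}(2),
\[
\tau_yB^\pm(g,h)=B^\pm(\tau_yg,\tau_yh)\leq B^\pm(Ng,Nh).
\]
By Fubini's theorem, at almost every $z$ this holds for almost every $|y|<r$,
which is (\ref{eq:N1}).
\end{proof}

In the remainder of this section, $J$, $g$, $F_n$ and $F$ are as in Proposition
\ref{prop:step}, and we assume that $g\in\Sch$. Note that
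$[g]_{2,J}\leq3\eta/2$. Constants may now depend on $g$.

\subsection{Pointwise decay.}

\begin{lemma}
\label{lem:decay}
For every $k\geq0$ we have $\ov F(z)\leq C_k(1+|z|^2)^{-k}$. Moreover, there is
$r>0$ for which $[N\ov F]_{2,J}\leq3\eta$.
\end{lemma}

\begin{proof}
Fix $k$, let $w=(1+\lambda|z|^2)^k$, and write $N_wu=N(wu)$. As $r,\lambda\to0$,
the functions $N_wg$ converge pointwise to $g$ and are dominated by
$C(1+|z|)^{-3}\in L^2$. We can therefore fix $r,\lambda>0$ such that
$\|N_wg-g\|_2\leq\eta/2$, and then $[N_wg]_{2,J}\leq2\eta$.

Put $E_n=N_w\ov{F_n}$, so that $E_0=N_wg$. By (\ref{eq:upper}), Lemma
\ref{lem:sym}(4) and (\ref{eq:N1}),
\[
E_{n+1}\leq E_0+B^+(E_n,E_n).
\]
If $[E_n]_{2,J}\leq3\eta$, then $\|B^+(E_n,E_n)\|_2\leq9C_0\eta^2\leq\eta$ by
(\ref{eq:B1}). By induction, for every $n$,
\[
[E_n]_{2,J}\leq3\eta,\qquad\|E_n\|_2\leq\|E_0\|_2+\eta .
\]
Along a subsequence $\ov{F_n}\to\ov F$ almost everywhere, and along it
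$N_w\ov F\leq\liminf E_n$. By Fatou's lemma, $N_w\ov F$ obeys the same two bounds.
The second bound and (\ref{eq:N2}) give $w\ov F\in L^\infty$. The first bound,
with $k=0$, gives the last assertion.
\end{proof}

\subsection{Finite differences.}

\begin{proposition}
\label{prop:schwartz}
The set $\{F(t):t\in J\}$ is bounded in $\Sch$.
\end{proposition}

\begin{proof}
Fix $r$ as in the last assertion of Lemma \ref{lem:decay}. For $|y|\leq1$ let
\[
U_n=(\tau_y-1)^nF,\qquad d_n=\|N\ov{U_n}\|_{4/3}.
\]
The decay of $\ov F$ gives $d_0<\infty$, and hence $d_n\leq2^nd_0<\infty$. We claim
that
\begin{equation}
\label{eq:dn}
d_n\leq C_n|y|^n\qquad(n\geq1),
\end{equation}
with $C_n$ independent of $y$.

By Lemma \ref{lem:sym}(2) and the Leibniz rule for finite differences,
\[
\partial_tU_n=\sum_{j=0}^n\binom nj\,(Q_t^+-Q_t^-)\big(U_j,\tau_{jy}U_{n-j}\big).
\]
The loss term with $j=n$ is $-R_t(\tau_{ny}F)\,U_n$, and $R_t(\tau_{ny}F)\geq0$.
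We move this term to the left-hand side and apply (\ref{eq:ode}). Using the
symmetry of $Q_t^+$, we obtain
\begin{align*}
\ov{U_n}\leq{}&|(\tau_y-1)^ng|+B^+\big(\ov F+\tau_{ny}\ov F,\,\ov{U_n}\big)
+B^-\big(\ov F,\,\ov{U_n}\big)\\
&+\sum_{0<j<n}\binom nj\,(B^++B^-)\big(\ov{U_j},\,\tau_{jy}\ov{U_{n-j}}\big).
\end{align*}
Apply $N$, use (\ref{eq:N1}), and take the $L^{4/3}$ norm. The first term
contributes at most $C_n|y|^n$, because $g\in\Sch$. The others are estimated by
(\ref{eq:B2}), together with the translation invariance of the norms and the bounds
\[
[N\ov F]_{2,J}\leq3\eta,\qquad
[N\ov{U_j}]_{2,J}\leq\|N\ov{U_j}\|_2\leq C_rd_j ,
\]
the last of which is (\ref{eq:N2}). This gives
\[
d_n\leq C_n|y|^n+9C_0\eta\,d_n+C_n\sum_{0<j<n}d_jd_{n-j}.
\]
Since $9C_0\eta=1/2$ and $d_n$ is finite, (\ref{eq:dn}) follows by induction.

By (\ref{eq:dn}) and (\ref{eq:N2}), $\|(\tau_y-1)^nF(t)\|_\infty\leq C_n|y|^n$ for
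every $t\in J$. Take $y=se$ with $|e|=1$, divide by $s^n$, and let $s\to0$ in the
sense of distributions. We find $\|(e\cdot\nabla_z)^nF(t)\|_\infty\leq C_n$. The
operators $(e\cdot\nabla_z)^n$ span all derivatives of order $n$. So $F(t)$ is
smooth, and each of its derivatives is bounded uniformly in $t$ and $z$. Finally,
on every unit ball $D$ we have the standard interpolation inequality
\[
\|\partial^\gamma u\|_{L^\infty(D)}\leq
C_\gamma\|u\|_{L^\infty(D)}^{1/2}\|u\|_{C^{2|\gamma|}(D)}^{1/2}.
\]
Combined with Lemma \ref{lem:decay}, it shows that each derivative of $F(t)$
decays faster than any power of $|z|$, uniformly in $t\in J$.
\end{proof}

\section{Proof of the main theorem: Part II}
\label{sec:partTwo}

Let $F$ and $f$ be as in Section \ref{sec:partOne}, with $f_0\in\Sch$. Applying
Proposition \ref{prop:schwartz} on $J_1,\dots,J_M$ in turn, we see that $F(t)$ is
bounded in $\Sch$ for $t\in[0,\infty]$. Bounded subsets of $\Sch$ are relatively
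compact and $F\in C([0,\infty],L^2)$, so $F\in C([0,\infty],\Sch)$.

The bilinear maps $Q^\pm$ are continuous on $\Sch$. Indeed, they obey the Leibniz
rule in $x$ and $v$ by translation invariance. Also, if
$|g|,|h|\leq(1+|z|^2)^{-k}$ with $k>1$, then conservation of energy gives
\[
|Q^\pm(g,h)|\leq\int_{\R^2}\big(1+|z|^2+|v_*|^2\big)^{-k}dv_*
=C_k(1+|z|^2)^{1-k}.
\]
Moreover, $\T$ is a smooth group of continuous operators on $\Sch$. The right-hand
side of (\ref{eq:F}) is therefore continuous from $[0,\infty)$ into $\Sch$. Hence
$F\in C^1([0,\infty),\Sch)$, and the same is true of $f(t)=\T(t)F(t)$.

It remains to prove uniqueness, for which we do not need $f_0\in\Sch$. Let
$\tilde f$ be a ($*$)-solution with initial data $f_0$, and write
$T^*=T^*(\tilde f)$. By Lemma \ref{lem:star} and Proposition \ref{prop:unique},
$\tilde f=f$ on $[0,T^*)$. Suppose that $T^*<\infty$. As $\tilde f$ is continuous
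into $L^1$ and $f$ is continuous into $L^2$, we also have
$\tilde f(T^*)=f(T^*)$. Then $\tilde f\in C([0,T^*],L^2)$, contrary to (S3). Thus
$T^*=\infty$ and $\tilde f=f$. \qed

\begin{remark}
We have proved uniqueness in a class which contains both $f$ and every
($*$)-solution up to its time $T^*$. The existence of ($*$)-solutions
\cite[Section 15]{CDP22} played no role. Combined with the above, it shows after
the fact that $f$ is one of them.
\end{remark}

\end{document}
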